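\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,booktabs,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathscr{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ima}{Im}

\title{Torsion subgroups of CM abelian varieties over odd degree number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

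\begin{document}

\begin{abstract}
For every $g$, we determine the groups of odd order that occur in a $g$-dimensional CM abelian variety over a number field of odd degree. The group $\bigoplus_i \Z/\ell_i^{n_i}\Z$ occurs exactly when $\sum_i 2^{v_2(\ell_i-1)}\le 2g$. We also find the exact growth exponent: in odd degree $d$ the torsion subgroup has order $O_{g,\epsilon}(d^{2g/3+\epsilon})$, and $2g/3$ cannot be lowered. Finally, in every dimension and for degrees of either parity, the set of degrees with a prescribed list of CM torsion subgroups has a logarithmic density, and these densities add up to $1$.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $g$ and $d$, let $\T_g(d)$ be the set of isomorphism classes of groups $A(F)[\tors]$, where $F$ runs over number fields of degree $d$ and $A_{/F}$ over $g$-dimensional abelian varieties with complex multiplication (CM). By CM we mean that $\End(A_{\bar F})\otimes\Q$ contains a commutative semisimple algebra of dimension $2g$. Thus $A$ need not be simple, its endomorphism ring need not be maximal, and its endomorphisms need not be defined over $F$. Write $T_g(d)$ for the largest order of a group in $\T_g(d)$.

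Without the CM hypothesis, the finiteness of the analogous set is Merel's theorem when $g=1$ \cite{merel} (see \cite{yap} for a new proof), and is the uniform boundedness conjecture when $g\ge2$. With the CM hypothesis, finiteness was proved by Silverberg \cite{sil88}, whose bounds were sharpened by Gaudron and R\'emond \cite{GR18}.

For $g=1$ much more is known. The upper order of $T_1(d)$ is $d\log\log d$ \cite{breuer,CP}, and odd degrees behave very differently from even ones. The following is part of a classification due to Bourdon, Clark, and Stankewicz, who built on work of Aoki.

\begin{thm}[\cite{BCS}, cf.\ \cite{aoki}]\label{thm:BCS}
Let $A$ be a CM elliptic curve over a number field $F$ of odd degree. If the odd part of $A(F)[\tors]$ is nontrivial, then it is $\Z/\ell^n\Z$ for a prime $\ell\equiv3\pmod 4$, and the CM field is $\Q(\sqrt{-\ell})$. All such groups occur.
\end{thm}

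Bourdon and Pollack \cite{BP} went on to compute $\T_1(d)$ for every odd $d$. They deduced that along odd degrees $T_1(d)\ll_\epsilon d^{2/3+\epsilon}$, and that $T_1(d)\gg(d\log\log d)^{2/3}$ infinitely often.

These results rest on genus theory, which lists the imaginary quadratic orders of odd class number. We do not have such a list in higher dimension, and there are many more twists to consider. Nevertheless the answer is simple. For an odd prime $\ell$, let $w(\ell)$ be the largest power of $2$ dividing $\ell-1$. For a finite abelian group $G$, put
\[
w(G)=\sum_{\ell\text{ odd}} w(\ell)\,\rk_\ell G,\qquad\text{where } \rk_\ell G=\dim_{\F_\ell}G[\ell].
\]

\begin{thm}[Odd Degree Theorem in every dimension]\label{thm:main}
Let $g\geq1$, and let $G$ be a finite abelian group of odd order. The following are equivalent:
\begin{enumerate}
\item $G$ embeds in a member of $\T_g(d)$ for some odd $d$;
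\item $G$ is the odd part of a member of $\T_g(d)$ for some odd $d$;
\item $w(G)\le 2g$.
\end{enumerate}
\end{thm}

\noindent In odd degree the $2$-primary part has order bounded in terms of $g$ (Lemma \ref{lem:div}). So for each $g$, Theorem \ref{thm:main} describes the torsion subgroups in odd degree up to a factor of bounded order. See \S\ref{sec:table} for small $g$.

\begin{cor}\label{cor:primes}
An odd prime $\ell$ is the order of a point on some $g$-dimensional CM abelian variety over a number field of odd degree if and only if $w(\ell)\le 2g$. For arbitrary $d$, every $G\in\T_g(d)$ satisfies $w(G)\le 2^{v_2(d)+1}g$.
\end{cor}

\noindent For example, a point of order $17$ first appears in odd degree in dimension $8$, and a point of order $257$ in dimension $128$.

Our second theorem concerns size. Powers of elliptic curves show that $T_g(d)\ge T_1(d)^g$, so $T_g(d)>d^g$ for infinitely many $d$. A single real place lowers the exponent by a third.

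\begin{thm}[Growth exponent in odd degrees]\label{thm:upper}
Let $A$ be a $g$-dimensional CM abelian variety over a number field $F$ of degree $d$ with a real place. Let $G=A(F)[\tors]$ have exponent $N$. For each $\epsilon>0$,
\[
d\gg_{g,\epsilon}\big(N\cdot(\#G)^{1/2g}\big)^{1-\epsilon}
\qquad\text{and}\qquad
\#G\ll_{g,\epsilon}d^{2g/3+\epsilon}.
\]
Consequently,
\[
\limsup_{\substack{d\to\infty\\ d\text{ odd}}}\frac{\log T_g(d)}{\log d}=\frac{2g}{3}.
\]
\end{thm}

\noindent The constants are uniform in the CM field. They are ineffective, as in the unconditional bound of \cite{BP}.

We turn last to the stratification of torsion by degree. Call $d$ and $d'$ \emph{$g$-equivalent} if $\T_g(d)=\T_g(d')$. For $g=1$, Clark asked whether each equivalence class has an asymptotic density, and whether these densities add up to $1$. The questions are recorded in \cite{BP} and answered there for the classes of odd $d$. With logarithmic density in place of asymptotic density, we can answer them for all degrees and dimensions.

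\begin{thm}[Stratification in all degrees]\label{thm:strat}
For every $g$, each $g$-equivalence class has a logarithmic density. Each class consists of integers of a single parity. The densities of the odd classes add up to $\frac12$, and so do those of the even classes.
\end{thm}

Several things are left open. We do not classify the $2$-primary parts, or the exact degrees in which a given group occurs. We do not settle Clark's questions for asymptotic density. None of our results applies to varieties without CM.

The main new step is Proposition \ref{prop:key}. It attaches one character of finite order to each irreducible piece of the Tate module, and this character controls the contribution of that piece at all primes $\ell$ at once. The examples in \S\ref{sec:construct} generalize Gross's curves $A(\ell)$ \cite{gross}. For Theorem \ref{thm:upper} we borrow two ideas: the observation of \cite{BCS} that torsion over a real field produces roots of unity, and Tsimerman's method \cite{tsim} of bounding fields of moduli from below by combining transcendence estimates with the averaged Colmez formula. Theorem \ref{thm:strat} uses the argument for typical boundedness in \cite{BCP}.

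\section{Torsion of odd order in odd degrees:\\ Proof of Theorem \ref{thm:main}}

\subsection{Background}\label{sec:background}
We write $\Gamma_F$ for the absolute Galois group of $F$ and $\chi_\ell$ for the $\ell$-adic cyclotomic character.

An algebraic Hecke character $\psi$ of a number field $L$, with values in a number field $C$, gives a character $\psi_\lambda\colon\Gamma_L\to C_\lambda^\times$ for each finite place $\lambda$ of $C$. It satisfies $\psi_\lambda(\mathrm{Frob}_{\mathfrak q})=\psi(\mathfrak q)$ for almost all $\mathfrak q$. An identity between such characters therefore holds for all $\lambda$ if it holds for one. An $\ell$-adic character of $\Gamma_L$ arises in this way if and only if it is Hodge--Tate \cite[Chapter III]{serre}, and this can be checked on an open subgroup.

Let $A_{/F}$ have CM, and let $F'/F$ be a finite Galois extension over which all endomorphisms of $A$ are defined. The center $Z$ of $\End(A_{\bar F})\otimes\Q$ is a product of CM fields. We use the following standard facts \cite{ST,faltings}.
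\begin{itemize}
\item The group $\Gamma_{F'}$ acts on $V_\ell A$ through a character $\rho\colon\Gamma_{F'}\to(Z\otimes\Q_\ell)^\times$ with $\rho\bar\rho=\chi_\ell$. The image of every open subgroup spans $Z\otimes\Q_\ell$.
\item The characters $\mu$ of $\Gamma_{F'}$ occurring in $V_\ell A\otimes\bar\Q_\ell$ come from algebraic Hecke characters. Their infinity types $(n_\tau)_{\tau\colon F'\to\bar\Q}$ satisfy $n_\tau+n_{c'\tau}=1$ for every complex conjugation $c'\in\Gamma_\Q$.
\end{itemize}
By the first fact, if $\mu$ occurs then so does $\chi_\ell/\mu$, and two occurring characters that agree on an open subgroup are equal.

\begin{lemma}\label{lem:conj}
Suppose that $\Gamma_F$ contains a complex conjugation $c$. Then each $\mu$ as above satisfies $\mu^c=\chi_\ell/\mu\ne\mu$. In particular, $\rho(c\gamma c^{-1})=\overline{\rho(\gamma)}$ for $\gamma\in\Gamma_{F'}$.
\end{lemma}

\begin{proof}
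Extend $\tau$ to an automorphism of $\bar\Q$. Then $\tau c=(\tau c\tau^{-1})\tau$, so the infinity type of $\mu^c$ is $(1-n_\tau)_\tau$. This differs from the type of $\mu$ and equals that of $\chi_\ell/\mu$. Hence $\mu^c$ and $\chi_\ell/\mu$ agree on an open subgroup. Both occur in $V_\ell A\otimes\bar\Q_\ell$, so they are equal.
\end{proof}

\subsection{The inequality $w(G)\le2g$}
Suppose now that $[F:\Q]$ is odd. Replacing $F$ by the fixed field of a Sylow $2$-subgroup of $\Gal(F'/F)$ keeps the degree odd and can only enlarge the torsion. So we assume that $\Gal(F'/F)$ is a $2$-group.

\begin{lemma}\label{lem:decomp}
There are fields $F\subset L_i\subset F'$, a finite Galois extension $C/\Q$, and $C$-valued algebraic Hecke characters $\psi_i$ of $L_i$ with the following property. For every prime $\ell$ and every place $\lambda\mid\ell$ of $C$,
\[
V_\ell A\otimes C_\lambda\cong\bigoplus_i\Ind_{\Gamma_{L_i}}^{\Gamma_F}\psi_{i,\lambda},
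\]
and each summand is absolutely irreducible.
\end{lemma}

\begin{proof}
The representations involved are semisimple, since they are so on $\Gamma_{F'}$. Let $W$ be an irreducible summand of $V_2A\otimes\bar\Q_2$. Choose $H\supset\Gamma_{F'}$ minimal such that $W$ is induced from a representation $W_0$ of $H$. By Clifford theory, $\Gamma_{F'}$ acts on $W_0$ by scalars. The image of $H$ is thus a central extension of a finite $2$-group, so it is nilpotent. If it were nonabelian, it would have a noncentral abelian normal subgroup, and Clifford theory would contradict the minimality of $H$. So $W_0$ is a character. It is Hodge--Tate, and hence comes from an algebraic Hecke character.

This gives the decomposition at one place above $2$. Traces of Frobenius on $V_\ell A$ are integers independent of $\ell$, so Chebotarev's theorem gives it at every $\lambda$. Mackey's irreducibility criterion says that $\psi_i^s\neq\psi_i$ on $\Gamma_{L_i}\cap\Gamma_{L_i}^s$ for all $s\in\Gamma_F\setminus\Gamma_{L_i}$. This does not depend on $\lambda$.
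\end{proof}

When $\lambda\nmid2$, the unit group of $C_\lambda$ is the product of a finite cyclic $2$-group and a profinite group of odd order. For a character $\phi$ with values in this group, let $\phi^{(2)}$ be its projection to the first factor. The field cut out by $\chi_\ell^{(2)}$ is
\[
E_\ell=\text{the subfield of $\Q(\zeta_\ell)$ of degree $w(\ell)$}.
\]
For an odd prime $\ell$, let $p_\ell(\psi_i)$ be the proportion of places $\lambda\mid\ell$ of $C$ for which $\psi_{i,\lambda}^{(2)}=1$.

\begin{lemma}\label{lem:rank}
For every odd prime $\ell$, we have $\rk_\ell A(F)[\tors]\le\sum_ip_\ell(\psi_i)$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow pro-$2$ subgroup of $\Gamma_F$. It acts on $T_\ell A$ through a finite group of order prime to $\ell$. So
\[
\rk_\ell A(F)[\tors]\le\dim A[\ell]^P=\dim(V_\ell A)^P.
\]
Since $P$ maps onto $\Gal(F'/F)$, it acts transitively on $\Gamma_F/\Gamma_{L_i}$, and $P\cap\Gamma_{L_i}$ is a Sylow subgroup of $\Gamma_{L_i}$. The $P$-invariants of $\Ind\psi_{i,\lambda}$ therefore have dimension $1$ if $\psi_{i,\lambda}^{(2)}=1$, and $0$ otherwise. Sum over $i$ and average over $\lambda$.
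\end{proof}

\begin{prop}\label{prop:key}
Let $(L,\psi)$ be one of the pairs $(L_i,\psi_i)$. Then
\[
\sum_{\ell\text{ odd}}w(\ell)\,p_\ell(\psi)\le[L:F].
\]
\end{prop}

\begin{proof}
Let $S$ be the set of odd primes $\ell$ with $p_\ell(\psi)>0$. We may assume that $S$ is nonempty. Put $H=\Gamma_L$, and let $\mu$ be the restriction of $\psi$ to $\Gamma_{F'}$.

We first show that $H$ is the whole stabilizer of $\mu$ in $\Gamma_F$. Suppose that $s$ fixes $\mu$, and choose $\lambda\nmid 2$ with $\psi_\lambda^{(2)}=1$. The character $\phi=\psi_\lambda^s/\psi_\lambda$ of $H\cap H^s$ is trivial on $\Gamma_{F'}$, so its order is a power of $2$. But $\phi^{(2)}=1$. Hence $\phi=1$, and Mackey's criterion gives $s\in H$.

As $[F:\Q]$ is odd, $\Gamma_F$ contains a complex conjugation $c$. By Lemma \ref{lem:conj}, the character $\mu^c$ differs from $\mu$ but has the same stabilizer. So $c$ normalizes $H$ and $c\notin H$. The fixed field $L^+$ of $\langle H,c\rangle$ therefore satisfies $F\subset L^+\subset L$ and $[L:L^+]=2$.

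Let $\psi^+$ be the Hecke character obtained by restricting $\psi$ to ideals of $L^+$. By class field theory, $\psi^+_\lambda$ is the composite of $\psi_\lambda$ with the transfer map. On $\Gamma_{F'}$ it equals $\mu\mu^c=\chi_\ell$. So the quotient of $\psi^+$ by the norm is a character of finite order $\varepsilon\colon\Gamma_{L^+}\to C^\times$, and
\[
\psi^+_\lambda=\varepsilon\chi_\ell\qquad\text{for all $\ell$ and all $\lambda\mid\ell$}.
\]
Let $\varepsilon_2$ be the $2$-primary part of $\varepsilon$, let $2^t$ be its order, and let $K/L^+$ be the extension it cuts out. If $\psi_\lambda^{(2)}=1$, then the same holds for $\psi_\lambda^+$, and so
\begin{equation}\label{eq:eps}
\varepsilon_2=\big(\chi_\ell^{(2)}\big)^{-1}\quad\text{as characters }\Gamma_{L^+}\to C_\lambda^\times.
\end{equation}

We draw two conclusions from \eqref{eq:eps}. First, $K$ contains $E_\ell$ for every $\ell\in S$. These fields are linearly disjoint over $\Q$, and the largest power of $2$ dividing $[K:\Q]$ is $2^{t-1}[L:F]$. Hence $S$ is finite, and
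\begin{equation}\label{eq:prod}
\prod_{\ell\in S}w(\ell)\le2^{t-1}[L:F].
\end{equation}
Second, choose $\gamma\in\Gamma_{L^+}$ such that $\zeta=\varepsilon_2(\gamma)$ has order $2^t$. Then \eqref{eq:eps} forces $\zeta\equiv a\pmod\lambda$, for an integer $a$ depending on $\ell$ but not on $\lambda$. The conjugates of $\zeta$ are distinct modulo $\lambda$, and $\Gal(C/\Q)$ permutes the places above $\ell$ transitively. Therefore
\begin{equation}\label{eq:prob}
p_\ell(\psi)\le1/\varphi(2^t)\le2^{1-t}.
\end{equation}
Each $w(\ell)$ is at least $2$, so $\sum_{\ell\in S}w(\ell)\le\prod_{\ell\in S}w(\ell)$. The proposition now follows from \eqref{eq:prod} and \eqref{eq:prob}.
\end{proof}

Since $\sum_i[L_i:F]=2g$, Lemma \ref{lem:rank} and Proposition \ref{prop:key} give the following.

\begin{cor}\label{cor:nec}
If $A$ is a CM abelian variety over a number field $F$ of odd degree, then $w(A(F)[\tors])\le2\dim A$.
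\end{cor}

\subsection{Constructing torsion in lowest dimension}\label{sec:construct}

\begin{prop}\label{prop:construct}
Let $\ell$ be an odd prime and $n\ge1$. There is an abelian variety $B$ of dimension $w(\ell)/2$, over a number field of odd degree, that has geometric endomorphism algebra $E_\ell$ and a rational point of order $\ell^n$.
\end{prop}

\begin{proof}
Write $E=E_\ell$ and $w=w(\ell)$. Since $[\Q(\zeta_\ell):E]$ is odd, $E$ is a CM field. Let $E^+$ be its maximal real subfield. The prime $\fl$ of $E$ above $\ell$ is generated by $\pi=\Nm_{\Q(\zeta_\ell)/E}(\zeta_\ell-\zeta_\ell^{-1})$, and $\bar\pi=-\pi$. The different of $E$ is generated by $\delta=\pi^{w-1}$, and $\bar\delta=-\delta$.

We recall why $K=E$ and $K=E^+$ have odd narrow class number. The narrow Hilbert $2$-class field of $K$ is a Galois $2$-extension of $\Q$, in which an inertia group at $\ell$ has order $[K:\Q]$. If that group were proper, it would lie in a subgroup of index $2$. This would give a quadratic field unramified at every finite prime, which is impossible. It follows that the units of $E^+$ have all possible signatures, and that the totally positive units are squares.

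Fix a CM type $\Phi\subset\Gal(E/\Q)$. Every nontrivial subgroup of this cyclic $2$-group contains complex conjugation, so $\Phi$ has trivial stabilizer and is primitive. Let $\mathscr S$ be the set of isomorphism classes of principally polarized abelian varieties $B_{/\bar\Q}$ admitting an isomorphism $\OO_E\cong\End B$ of type $\Phi$. Such an isomorphism is unique. The group $\Gamma_\Q$ acts on $\mathscr S$, because conjugating $B$ only translates its type.

By \cite[\S14]{shimura}, the members of $\mathscr S$ correspond to pairs $(\fb,\xi)$, where $\fb$ is a fractional ideal and $\xi\in E$ satisfies
\[
\bar\xi=-\xi,\qquad \Ima\phi(\xi)>0\quad(\phi\in\Phi),\qquad \xi\delta\,\fb\bar\fb=\OO_E.
\]
Here $(\fb,\xi)$ is identified with $(u\fb,\xi/u\bar u)$ for $u\in E^\times$. By the facts about units above, a suitable $\xi$ exists exactly when $\fb\bar\fb$ has a generator in $E^+$, and the class of $\fb$ then determines the pair. So $\#\mathscr S$ is the order of a subgroup of the class group of $E$. In particular, $\#\mathscr S$ is odd.

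Choose models for the members of $\mathscr S$. Let $L\ni\zeta_\ell$ be a finite Galois extension of $\Q$ over which these models, their $\ell$-torsion points, and all homomorphisms between their conjugates are defined. A Sylow $2$-subgroup $P$ of $\Gal(L/\Q)$ fixes some $B\in\mathscr S$. The semilinear automorphisms of the polarized variety $B_{/L}$ lying over $P$ form an extension of $P$ by the roots of unity of $E$. Let $Q$ be a Sylow $2$-subgroup of this extension. Then $Q/\{\pm1\}=P$. An element of $Q$ lying over $\sigma\in P$ induces an automorphism $s$ of $\End B=\OO_E$. The action on the tangent space shows that $\Phi s=\sigma\Phi$, and so $s=\sigma|_E$.

Let $\kappa\colon Q\to\F_\ell^\times$ give the action on $\fl/\fl^2$, and let $\omega\colon Q\to\F_\ell^\times$ give the action on the $\ell$th roots of unity. Both factor through faithful characters of $\Gal(E/\Q)$. For $\kappa$ this is because $\ell$ is totally and tamely ramified in $E$. For $\omega$ it is because $P$ maps onto the Sylow $2$-subgroup of $\Gal(\Q(\zeta_\ell)/\Q)$. Hence $\omega=\kappa^u$ with $u$ odd.

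The group $Q$ acts on the lines
\[
X_j=\fl^jB[\ell]/\fl^{j+1}B[\ell]\qquad(0\le j<w)
\]
by characters $\alpha\kappa^j$, where $\alpha(-1)=-1$. The Weil pairing puts $X_0$ and $X_{w-1}$ in duality, so $\alpha^2\kappa^{-1}=\omega$. Thus $\alpha^2=\kappa^{u+1}$. As $u+1$ is even, there is a $j$ for which $\beta=\alpha\kappa^j$ satisfies $\beta^2=1$. Since $\beta(-1)=-1$, the kernel of $\beta$ maps isomorphically onto $P$. It is therefore a descent datum, and it defines a model of $B$ over the odd degree field $F=L^P$.

For this model, $\Gamma_F$ acts on $B[\ell]$ through the $2$-group $P$, and acts trivially on $X_j$. So $B(F)$ has a point of order $\ell$. Taking invariants under a $2$-group is exact on finite abelian $\ell$-groups. Hence a Sylow $2$-subgroup of $\Gal(F(B[\ell^n])/F)$ fixes a point of order $\ell^n$. Its fixed field has odd degree.
\end{proof}

\subsection{Proof of the Odd Degree Theorem}

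\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3) by Corollary \ref{cor:nec}. Assume (3), and write $G=\bigoplus_i\Z/\ell_i^{n_i}\Z$ with all $n_i\geq1$. For each $i$, take the variety of Proposition \ref{prop:construct}. A tensor product of number fields of odd degree has a factor of odd degree. So we may suppose that these varieties and points are all defined over one field $F$ of odd degree.

Let $B_0$ be one of the varieties, with its point of order $\ell^n$. By Corollary \ref{cor:nec}, the odd part of $B_0(F)[\tors]$ is a cyclic $\ell$-group. This remains true after an isogeny of $\ell$-power degree. As long as $\#B_j(F)[\ell^\infty]>\ell^n$, let $B_{j+1}$ be the quotient of $B_j$ by $B_j(F)[\ell]$. Then $\#B_{j+1}(F)[\ell^\infty]\ge\ell^n$.

We claim that this process stops. The kernel of $B_0\to B_j$ has trivial composition factors as a Galois module. Its points are thus rational over an extension of $\ell$-power degree, so it is cyclic by Corollary \ref{cor:nec}. An infinite chain of such kernels would give a Galois-stable line in $V_\ell B_0$. By \S\ref{sec:background}, this line would be stable under the field $E_\ell\otimes\Q_\ell$, which has degree $w(\ell)\ge2$ over $\Q_\ell$. This is absurd.

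So each of the varieties is isogenous to one whose odd torsion over $F$ is exactly $\Z/\ell_i^{n_i}\Z$. The product of these has dimension $w(G)/2\le g$. We fill the remaining dimensions with copies of $y^2=x^3-x$, which has no odd torsion over $F$ by Theorem \ref{thm:BCS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
The first assertion is the case $G=\Z/\ell\Z$. For the second, let $G=A(F)[\tors]$ with $[F:\Q]=d$. Let $F_0$ be the subfield of the Galois closure of $F$ fixed by a Sylow $2$-subgroup. The factors of $F\otimes F_0$ have degrees over $F_0$ that are powers of $2$ and add up to $d$. So one factor $F_1$ has $[F_1:F_0]\le2^{v_2(d)}$. Apply Corollary \ref{cor:nec} to the Weil restriction of $A_{/F_1}$ to $F_0$.
\end{proof}

\section{The growth of $T_g(d)$ for odd degrees $d$:\\ Proof of Theorem \ref{thm:upper}}

In this section, implied constants may depend on $g$ and $\epsilon$, and ``bounded'' means bounded in terms of $g$.

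\subsection{Reduction to a simple factor}
Let $A$ be a $g$-dimensional CM abelian variety over an arbitrary number field $F$ of degree $d$. Write $Z=\prod E_i$ as a product of fields. Let $F'$ be the compositum of the field of definition of the endomorphisms of $A$ with the Galois closures of the $E_i$. Then $F'/F$ is Galois of bounded degree \cite{sil92}. Over $F'$, the variety $A$ is isogenous to $\prod B_i^{m_i}$, where $B_i$ is geometrically simple and $\End B_i=\OO_{E_i}$. We have $B_i(F')[\tors]=B_i[\fa_i]$ for an ideal $\fa_i$ of $\OO_{E_i}$.

\begin{lemma}\label{lem:max}
The order of $A(F')[\tors]$ divides $\prod_i(\Nm\fa_i)^{m_i}$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$. Let $R$ be the ring of integers of a finite unramified extension of $\Q_\ell$ whose residue field has more than $2g$ elements. Let $I\subset\OO_Z\otimes R$ be the $R$-span of the elements $\rho(\gamma)-1$ for $\gamma\in\Gamma_{F'}$. It generates the ideal $\mathfrak A=\prod_i(\fa_i\otimes R)$.

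The ring $\OO_Z\otimes R$ is a product of at most $2g$ discrete valuation rings. For each of its maximal ideals $\mathfrak m$, the module $I\cap\mathfrak m\mathfrak A$ is the preimage of a proper subspace of $I/\ell I$. These subspaces do not cover $I/\ell I$, so some $\xi\in I$ generates $\mathfrak A$. This $\xi$ acts on $A[\ell^\infty]\otimes R$ and kills $A(F')[\ell^\infty]\otimes R$. Its kernel has $R$-length $v_\ell(\det\xi)=\sum_im_iv_\ell(\Nm\fa_i)$.
\end{proof}

Now let $(B,E,\fa)$ be one of the triples $(B_i,E_i,\fa_i)$. Put $h=\dim B$, and let $\Delta$ be the absolute value of the discriminant of $E$. Embed $F'$ in $\C$. Let $\Phi$ be the type of $B$, let $M\subset F'$ be the Galois closure of $E$, and put $m=[M:\Q]$. The set $\Psi=\{\sigma\in\Gal(M/\Q):\sigma^{-1}|_E\in\Phi\}$ is a CM type of $M$. Let $U=\widehat\OO_M^\times$, and define
\[
\nu\colon U\to\widehat\OO_E^\times,\qquad\nu(s)=\prod_{\sigma\in\Psi}\sigma(s).
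\]
Let $H\subset F'$ be the field of moduli over $M$ of $B$, taken with its $\OO_E$-action and a polarization. We use two consequences of the main theorem of complex multiplication \cite[\S18]{shimura}.
\begin{itemize}
\item The extension $H/M$ is abelian and unramified.
\item If $\gamma\in\Gamma_{F'}$ restricts on $M^{\rm ab}$ to the Artin symbol of $s\in U$, then $\gamma$ acts on the torsion of $B$ as $\zeta\,\nu(s)^{-1}$, for a root of unity $\zeta\in E$.
\end{itemize}
Let $U_0$ be the group of $s\in U$ whose Artin symbol is trivial on $F'\cap M^{\rm ab}$. These two statements give
\begin{equation}\label{eq:index}
[H:\Q]\cdot[U:U_0]\ \text{ divides }\ [F':\Q],
\end{equation}
\begin{equation}\label{eq:U0}
\nu(s)\text{ is congruent modulo $\fa$ to a root of unity of $E$, for all }s\in U_0.
\end{equation}
The next lemma is a weak form of the bounds of Silverberg \cite{sil88}.

\begin{lemma}\label{lem:div}
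There is a positive integer $c_g$, depending only on $g$, such that $\varphi(\ell^{\lceil a/2g\rceil})\mid c_gd$ whenever $\ell^a$ divides $\#A(F)[\tors]$. In particular, $\#A(F)[2^\infty]$ is bounded when $d$ is odd.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:max}, we can choose the factor $B$ so that $\fa$ is divisible by a power $\fp^b$ of a prime above $\ell$ with $b/e(\fp/\ell)\ge a/2g$. For $z\in\Z_\ell^\times\subset U$, we have $\nu(z)=z^{m/2}$, and $z^{[F':\Q]}\in U_0$ by \eqref{eq:index}. So \eqref{eq:U0} shows that a bounded multiple of $d$ kills $(\Z/\ell^{\lceil a/2g\rceil}\Z)^\times$. That group has a cyclic subgroup of index at most $2$.
\end{proof}

We next estimate the two factors in \eqref{eq:index}. Ramification in $E$ can shrink the second by a factor $\Delta^{1/2h}$, and the first makes up for this loss.

\subsection{The unramified part}
We require two deep results. Here $h_{\rm Fal}$ is the stable Faltings height.

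\begin{prop}[Gaudron--R\'emond, after Masser--W\"ustholz]\label{prop:period}
Let $(X,\mathcal L)$ be a polarized abelian variety over a number field $k\subset\C$, and let $\omega$ be a nonzero period of $X$. Let $X_\omega$ be the smallest abelian subvariety of $X_\C$ whose tangent space contains $\omega$. Then
\[
(\deg_{\mathcal L}X_\omega)^{1/\dim X_\omega}\le c\,[k:\Q]\,\|\omega\|_{\mathcal L}^2\max\big\{1,\,h_{\rm Fal}(X),\,\log([k:\Q]\|\omega\|_{\mathcal L}^2)\big\},
\]
where $c$ depends only on $\dim X$.
\end{prop}

\begin{proof}
This is the period theorem of \cite{GR14}.
\end{proof}

\begin{prop}[Tsimerman]\label{prop:height}
We have $h_{\rm Fal}(B)\ll\Delta^\epsilon$.
\end{prop}

\begin{proof}
This is deduced in \cite[\S3]{tsim} from the averaged Colmez formula \cite{AGHM,YZ}.
\end{proof}

The following is the argument of \cite{tsim}, with the period theorem in place of an isogeny estimate.

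\begin{lemma}\label{lem:orbit}
We have $[H:\Q]\gg\Delta^{1/2h-\epsilon}$.
\end{lemma}

\begin{proof}
After adding a level $3$ structure, we find a model of $B$ over an extension $k/H$ of bounded degree. All of its endomorphisms and polarizations are defined over $k$.

Write $B(\C)=\C^h/\Phi(\fb)$, where $\fb\subset\OO_E$ and $\Nm\fb\le\Delta^{1/2}$. The lattice $\Phi(\fb)$ has covolume $O(\Delta)$, and its nonzero vectors have length at least $1$. By Minkowski's second theorem, $\fb$ has a $\Z$-basis $\omega_1,\dots,\omega_{2h}$ all of whose conjugates are $O(\Delta)$.

Each $\xi\in\OO_E$ with $\bar\xi=-\xi$ and $\Ima\phi(\xi)>0$ for all $\phi\in\Phi$ defines a polarization of $B$, with Hermitian form $2\sum_\phi\Ima\phi(\xi)|z_\phi|^2$. The lattice of purely imaginary integers contains the elements $\omega_i-\bar\omega_i$, so its covering radius is $O(\Delta)$. Hence, if $Y$ is a sufficiently large bounded multiple of $\Delta^3$, we can choose $\xi_1,\dots,\xi_{2h}$ with
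\[
Y\le2\Ima\phi(\xi_i)\,|\phi(\omega_i)|^2\le2Y\qquad\text{for all $i$ and all $\phi\in\Phi$}.
\]
Give $X=B^{2h}$ the product $\mathcal L$ of these polarizations, and take $\omega=(\Phi(\omega_i))_i$. Then $\|\omega\|_{\mathcal L}^2\ll Y$.

The map $z\mapsto(\omega_iz)_i$ embeds $\C^h/\Phi(\OO_E)$ in $X$, because $z\fb\subset\fb$ only for $z\in\OO_E$. Its image is simple and has $\omega$ in its tangent space, so the image is $X_\omega$. The Hermitian form of $\mathcal L$ pulls back to a form that is at least $Y|z|^2$. Now $\deg_{\mathcal L}X_\omega$ is $h!$ times the covolume of $\Phi(\OO_E)$ for this form, so $\deg_{\mathcal L}X_\omega\gg Y^h\Delta^{1/2}$. Propositions \ref{prop:period} and \ref{prop:height} give
\[
\Delta^{1/2h}\ll[k:\Q]\big(\Delta^\epsilon+\log[k:\Q]\big),
\]
and the lemma follows.
\end{proof}

\subsection{The ramified part}
Put $\theta(s)=\nu(s)/\overline{\nu(s)}$. Thus $\theta(s)=\prod_\sigma\sigma(s)^{\eta(\sigma)}$, where $\eta=1$ on $\Psi$ and $\eta=-1$ elsewhere on $\Gal(M/\Q)$.

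\begin{lemma}\label{lem:local}
Let $\fp$ be a prime of $E$ above $\ell$ with ramification index $e$, and let $b\ge0$. The image of $\theta(U)$ in $(\OO_E/\fp^b)^\times$ has order $\gg\ell^{(b-e+1)/e}$.
\end{lemma}

\begin{proof}
We may assume $b\geq1$. Fix a prime $\fP$ of $M$ above $\fp$, with decomposition group $D$ and inertia group $I$. Let $\OO$ be the ring of integers of $M_\fP$, and normalize its valuation by $v(\ell)=1$. View $y\in\OO^\times$ as an element of $U$ that is $1$ at all other primes. Then the $\fp$-component of $\theta(y)$ is $\prod_{\sigma\in D}\sigma(y)^{\eta(\sigma)}$. The additive analogue
\[
\Theta(y)=\sum_{\sigma\in D}\eta(\sigma)\sigma(y)
\]
is a nonzero linear map. It takes values in $E_\fp$, since $\Psi$ is stable under left multiplication by $\Gal(M/E)$. If $v(y)>1/(\ell-1)$, then $\theta(\exp y)=\exp\Theta(y)$. The order of this element modulo $\fp^b$ is a power of $\ell$, and is at least
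\begin{equation}\label{eq:order}
\ell^{\,b/e-v(\Theta(y))}.
\end{equation}

If $\ell\le m+1$, there are boundedly many possibilities for $M_\fP$ and $\Theta$. So $v(\Theta(y))$ is bounded for some $y\in\ell^2\OO$, and \eqref{eq:order} suffices.

Suppose then that $\ell>m+1$. Now $v(y)>1/(\ell-1)$ for all $y\in\fP\OO$. Also $M_\fP/\Q_\ell$ is tame, so $\OO$ is free over $\Z_\ell[D]$ by Noether's theorem. For a generator $y$ we have $\Theta(y)\notin\ell\OO$. As $\Theta(y)\in E_\fp$, this means that
\[
v(\Theta(y))\le1-1/e.
\]

\smallskip
\noindent\textsc{Case 1:} $\Theta$ vanishes on $\OO^I$. Since $\OO=\OO^I+\fP\OO$, we can move $y$ into $\fP\OO$ without changing $\Theta(y)$. Then \eqref{eq:order} gives the result.

\smallskip
\noindent\textsc{Case 2:} $\Theta$ does not vanish on $\OO^I$. Let $f=[D:I]$. For $0\le j<f$, let $n_j$ be the sum of $\eta$ over the coset $\mathrm{Frob}^jI$. The $n_j$ are not all zero, and $\sum_j|n_j|\le m<\ell$. So $n=\sum_jn_j\ell^j$ satisfies $0<|n|\le m\ell^{f-1}$. On the $(\ell^f-1)$th roots of unity, $\theta$ is the $n$th power map. Their image thus has order prime to $\ell$ and at least $(\ell^f-1)/|n|\ge\ell/2m$, and it injects modulo $\fp$. Multiplying this by the bound \eqref{eq:order} for $\ell y$ gives the result.
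\end{proof}

\begin{cor}\label{cor:theta}
The image of $\theta(U)$ in $(\OO_E/\fa)^\times$ has order $\gg(\Nm\fa)^{-\epsilon}(\Nm\fa/\Delta)^{1/2h}$.
\end{cor}

\begin{proof}
The image is a product of groups indexed by the primes $\ell\mid\Nm\fa$. Write $\fa=\prod\fp^{b_\fp}$. Lemma \ref{lem:local} bounds the factor at $\ell$ once for each $\fp\mid\ell$. Averaging the exponents with the weights $e_\fp f_\fp/2h$, we obtain the exponent
\[
\frac1{2h}\sum_{\fp\mid\ell}f_\fp(b_\fp-e_\fp+1)\ge\frac{v_\ell(\Nm\fa)-v_\ell(\Delta)}{2h}.
\]
We lose a bounded factor for each $\ell\mid\Nm\fa$, and these losses multiply to $O((\Nm\fa)^\epsilon)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $F$ has a real place, and let $c\in\Gamma_F$ be a complex conjugation. By Lemma \ref{lem:max}, we can choose the factor $B$ so that
\begin{equation}\label{eq:choose}
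(\Nm\fa)^{1/2h}\ge(\#G)^{1/2g}.
\end{equation}
Lemma \ref{lem:conj} shows that $\bar\fa=\fa$. It also shows that for $\gamma\in\Gamma_{F'}$, the element $\gamma c\gamma c^{-1}$ acts on each Tate module of $A$ as the scalar $\chi_\ell(\gamma)$. This element fixes a point of order $N$, so $\zeta_N\in F'$.

Consider the homomorphism
\[
U\to(\Z/N\Z)^\times\times(\OO_E/\fa)^\times,\qquad s\mapsto\big(\Nm_{M/\Q}(s),\,\theta(s)\big).
\]
The image of $U_0$ has bounded order. Indeed, its first coordinate is trivial because $\zeta_N\in F'$, and its second is a root of unity by \eqref{eq:U0} and the equality $\bar\fa=\fa$. On the other hand, the subgroup $\widehat\Z^\times\subset U$ is killed by $\theta$ and maps onto the $m$th powers in $(\Z/N\Z)^\times$. There are $\gg N^{1-\epsilon}$ of these. By Corollary \ref{cor:theta},
\[
[U:U_0]\gg N^{1-\epsilon}\max\big\{1,\ (\Nm\fa)^{-\epsilon}(\Nm\fa/\Delta)^{1/2h}\big\}.
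\]
Insert this and Lemma \ref{lem:orbit} into \eqref{eq:index}. Use the first term of the maximum if $\Delta\ge\Nm\fa$, and the second otherwise. In both cases, for small $\epsilon$,
\[
d\gg N^{1-\epsilon}(\Nm\fa)^{1/2h-2\epsilon}.
\]
Together with \eqref{eq:choose}, this proves the first assertion.

The group $G$ embeds in $A(\R)$, which is isomorphic to $(\R/\Z)^g\times(\Z/2\Z)^j$ for some $j\le g$. So $\#G\le(2N)^g$, and hence $d\gg(\#G)^{(1-\epsilon)3/2g}$. This is the second assertion.

Finally, every field of odd degree has a real place, so the limit superior is at most $2g/3$. It is at least $2g/3$ because $T_g(d)\ge T_1(d)^g$, while $T_1(d)\ge d^{2/3}$ for infinitely many odd $d$ by \cite[Theorem 1.3]{BP}.
\end{proof}

\section{Stratification of torsion in all degrees:\\ Proof of Theorem \ref{thm:strat}}

Recall that the logarithmic density of a set $\mathscr A$ of positive integers is the limit of $\frac1{\log x}\sum_{n\in\mathscr A,\,n\le x}\frac1n$, when this exists. Upper logarithmic density never exceeds upper asymptotic density. We begin by extending the typical boundedness theorem of \cite{BCP} to every dimension.

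\begin{lemma}\label{lem:typical}
The upper asymptotic density of $\mathscr E_z=\{d:T_g(d)>z\}$ tends to $0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Erd\H{o}s and Wagstaff \cite{EW} proved that the integers divisible by $\ell-1$ for some prime $\ell>y$ have upper density tending to $0$ as $y\to\infty$. So we can choose $y$ such that the $d$ for which $c_gd$ has a divisor of this kind have upper density less than $\epsilon$. Next choose $j$ such that the $d$ with $\ell^j\mid c_gd$ for some prime $\ell\le y$ have density less than $\epsilon$. For $d$ outside both sets, Lemma \ref{lem:div} shows that $T_g(d)\le\prod_{\ell\le y}\ell^{2gj}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
For a finite abelian group $G$, let $\mathscr D_G=\{d:G\in\T_g(d)\}$. Given an abelian variety over a number field, there are extensions of every degree in which its torsion subgroup does not grow \cite[Theorem 2.1]{BCS}. So $\mathscr D_G$ is closed under taking multiples, and the same is true of any intersection of such sets. Davenport and Erd\H{o}s \cite{DE} showed that every set closed under taking multiples has a logarithmic density. By inclusion-exclusion, so does every finite Boolean combination of the $\mathscr D_G$.

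Let $\mathscr C$ be the class of $d_0$, and let $z\ge T_g(d_0)$. Let $\mathscr C_z$ be the set of $d$ for which $\T_g(d)$ and $\T_g(d_0)$ contain the same groups of order at most $z$. Then $\mathscr C_z$ has a logarithmic density, and
\[
\mathscr C\subset\mathscr C_z\subset\mathscr C\cup\mathscr E_z.
\]
Letting $z\to\infty$ and applying Lemma \ref{lem:typical}, we see that $\mathscr C$ has a logarithmic density.

Some CM elliptic curve has full $3$-torsion over $\Q(\sqrt{-3})$. So for every even $d$, some member of $\T_g(d)$ contains $(\Z/3\Z)^{2g}$. By Theorem \ref{thm:main}, this never happens for odd $d$. Hence each class has a single parity.

Lastly, the complement of $\mathscr E_z$ is a finite union of classes. So finitely many odd classes cover the odd integers up to a set of arbitrarily small upper density, and likewise for the even classes. The assertion about sums follows by finite additivity.
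\end{proof}

\section{Odd parts of CM torsion subgroups in odd degree for $g\le4$}\label{sec:table}

The table lists the groups allowed by Theorem \ref{thm:main}. Each symbol $C_2$, $C_4$, $C_8$ stands for an arbitrary cyclic $\ell$-group, possibly trivial, with $\ell\equiv3\pmod4$, $\ell\equiv5\pmod8$, and $\ell\equiv9\pmod{16}$ respectively. Different factors may involve the same prime or different primes.

\begin{center}
\begin{tabular}{c|l}
$g$ & Odd parts appearing\\ \midrule
1 & $C_2$\\[.5ex]
2 & $C_2\oplus C_2$,\quad $C_4$\\[.5ex]
3 & $C_2\oplus C_2\oplus C_2$,\quad $C_2\oplus C_4$\\[.5ex]
4 & $C_2\oplus C_2\oplus C_2\oplus C_2$,\quad $C_2\oplus C_2\oplus C_4$,\quad $C_4\oplus C_4$,\quad $C_8$
\end{tabular}
\end{center}

\end{document}
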